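\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Pf}{\mathrm{P}_{\!f}}
\newcommand{\Ef}{\mathrm{E}_f}

\begin{document}

\title[Energy randomness by a greedy construction]{Energy randomness by a greedy construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Rute proved that, for computable $s\in(0,1)$, a sequence $X\in 2^\omega$ is $s$-energy random exactly when $\sum_{n\in\omega}2^{sn-\KM(X\uh n)}$ converges. They derived this from a theorem about general weight functions $f$. We give a short, self-contained proof of the general theorem. Their analysis of capacity and dynamic weight is replaced by a greedy rule for placing mass and one inequality for symmetric matrices. The proof also shows that their amicability hypothesis on $f$ is unnecessary.
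\end{abstract}

\maketitle

\section{Introduction}

Martin-L\"of randomness makes sense for noncomputable measures, so a sequence can be graded by how diffuse a measure can be while still making it random. Potential theory supplies one such scale. For $0<s<1$, a sequence $X\in2^\omega$ is called \emph{$s$-energy random} if it is random for a measure $\mu$ whose Riesz energy
\[
\iint \rho(Y,Z)^{-s}\;d\mu(Y)\,d\mu(Z)
\]
is finite, where $\rho(Y,Z)=\inf\{2^{-n}\colon Y\uh n=Z\uh n\}$.

The notion is due to Diamondstone and Kjos-Hanssen~\cite{DK}, who showed that every $\log_2(3/2)$-energy random sequence belongs to a Martin-L\"of random closed set. Allen, Bienvenu, and Slaman~\cite{ABS} used energy estimates to study the zeros of Martin-L\"of random Brownian motion. Earlier, Reimann~\cite{Reimann} had used a priori complexity $\KM$ to describe the sequences that are random for a measure with $\mu[\sigma]=O(2^{-s|\sigma|})$. Miller and Rute found the corresponding description of energy randomness.

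\begin{thm}[Miller and Rute~\cite{MR}]\label{thm:s}
For computable $s\in(0,1)$, the $s$-energy random sequences are exactly the $X\in2^\omega$ with
\[
\sum_{n\in\omega}2^{sn-\KM(X\uh n)}<\infty.
\]
\end{thm}

Their main theorem \cite[Theorem~6.1]{MR} allows a computable function $f\colon\omega\to[0,\infty)$ in place of $2^{sn}$. It assumes that $|f|=\sum_{n}f(n)2^{-n}$ is a computable real and that $f$ is \emph{amicable}, meaning that $f(k)=O\bigl(\sum_n f(k+1+n)2^{-n}\bigr)$. The purpose of this paper is to give a simpler proof. Our version, Theorem~\ref{thm:main}, does not assume amicability.

The difficulty lies in building a left-c.e.\ measure of small mass whose potential is at least $1$ on a given small $\Sigma^0_1$-class. Mass cannot be withdrawn once it is placed, while the optimal distribution keeps shifting as the class is enumerated. Miller and Rute derive a recursion for capacity, construct the optimal measures for clopen sets, and prove a duality formula. They then imitate the recursion by a ``dynamic weight'' and bound the loss by induction, using a logarithmic inequality and amicability. We know of no other published proof.

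We make no attempt to follow the optimal measures. When a cylinder appears, we put on it just enough mass to bring the potential there up to $1$. Because interaction is symmetric, the energy of the resulting measure is at most twice its mass. If the mass were large, normalizing would give a probability measure of small energy on the class, which the smallness of the class forbids. This argument, Lemma~\ref{lem:greedy}, replaces all of the steps just listed.

Several ingredients are borrowed. From \cite{MR} we keep the easy direction and the plan of the hard one: cover $X$ by small $\Sigma^0_1$-classes, build a measure for each, and add the measures. The cover comes from quantifying over a compact class of measures. This idea goes back to Levin~\cite{Levin} (see also \cite{BGHRS,Reimann}) and is used in Rute's theorem \cite[Theorem~4.8]{MR}. Greedy rules like ours are standard in online optimization; up to scaling, ours is the quadratic case of the packing algorithm of Chan, Huang, and Kang~\cite[Section~4.1]{CHK}. Bounding a symmetric double sum by twice its time-ordered half is also how the factor $2$ arises in the capacity estimate of Benjamini, Pemantle, and Peres~\cite[Theorem~2.1]{BPP}. The proof does not rely on any of these results.

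\section{Effective randomness}

We write $[\sigma]$ for the set of sequences extending the string $\sigma$. All measures are finite Borel measures on $2^\omega$, and the \emph{mass} of $\mu$ is $\mu(2^\omega)$. A measure is \emph{left-c.e.} if the reals $\mu[\sigma]$ are uniformly left-c.e.

Let $\M$ be the universal left-c.e.\ semimeasure, so that $\KM=-\log_2\M$. Besides its being left-c.e., we use two standard properties of $\M$. Its sum over any prefix-free set of strings is at most $1$. And for each left-c.e.\ measure $\nu$, there is an $\varepsilon>0$ such that $\M(\sigma)\geq\varepsilon\nu[\sigma]$ for all $\sigma$.

\begin{defn}
A \emph{$\mu$-test} is a sequence $\{V_k\}_{k\in\omega}$ with $\mu(V_k)\leq2^{-k}$ that is uniformly $\Sigma^0_1[A]$ for every oracle $A\in2^\omega$ computing $\sigma\mapsto\mu[\sigma]$. A sequence is \emph{$\mu$-random} if it lies outside $\bigcap_k V_k$ for every $\mu$-test.
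\end{defn}

See \cite{DM,RS} for other formulations. We need one level of a universal test, uniformly in a code for the measure. This is Martin-L\"of's construction with an oracle, which we recall.

\begin{lem}\label{lem:universal}
To each $A\in2^\omega$ we can assign a probability measure $\mu_A$ and a class $W^A\subseteq2^\omega$ so that
\begin{enumerate}
\item every probability measure is $\mu_A$ for some $A$,
\item $\mu_A$ is computable from $A$ and $W^A$ is $\Sigma^0_1[A]$, both uniformly in $A$, and
\item $\mu_A(W^A)\leq1/2$, and every sequence outside $W^A$ is $\mu_A$-random.
\end{enumerate}
\end{lem}
\begin{proof}
Read the columns of $A$ as binary expansions of reals $p_\sigma\in[0,1]$, one for each string $\sigma$. Let $\mu_A$ be the probability measure with $\mu_A[\sigma0]=p_\sigma\mu_A[\sigma]$. Every probability measure arises in this way.

Let $\{V^A_{e,k}\}_{k\in\omega}$ be the $e$th uniformly $\Sigma^0_1[A]$ sequence. Enumerate $V^A_{e,e+3}$ as an increasing union of clopen sets, and let $W^A_e$ be the union of those that have $\mu_A$-measure less than $2^{-e-2}$. Then $W^A_e$ is uniformly $\Sigma^0_1[A]$ and has measure at most $2^{-e-2}$. If the $e$th sequence is a $\mu_A$-test, then $W^A_e=V^A_{e,e+3}$. So $W^A=\bigcup_e W^A_e$ is as required.
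\end{proof}

\section{Energy randomness}

From now on, $f\colon\omega\to[0,\infty)$ is a computable function. The following definitions are those of \cite{MR}.

\begin{defn}
A measure $\mu$ has \emph{$f$-potential} and \emph{$f$-energy}
\[
\Pf\mu(Y)=\sum_{n\in\omega}f(n)\mu[Y\uh n],\qquad
\Ef(\mu)=\int\Pf\mu\;d\mu=\sum_{\sigma\in2^{<\omega}}f(|\sigma|)\mu[\sigma]^2.
\]
A sequence is \emph{$f$-energy random} if some measure of finite $f$-energy makes it random.
\end{defn}

The two expressions for $\Ef(\mu)$ agree by termwise integration. One direction of the characterization is routine; compare \cite[Proposition~3.5]{MR}.

\begin{prop}\label{prop:easy}
If $X$ is $f$-energy random, then $\sum_{n\in\omega}f(n)\M(X\uh n)<\infty$.
\end{prop}
\begin{proof}
Let $X$ be $\mu$-random, where $\Ef(\mu)<\infty$. Any oracle computing $\mu$ can uniformly enumerate the classes
\[
V_k=\{Y\colon \Pf\mu(Y)>2^k\}\cup\{Y\colon(\exists n)\;\M(Y\uh n)>2^k\mu[Y\uh n]\}.
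\]
The first set in the union has measure at most $2^{-k}\Ef(\mu)$, by Markov's inequality. The second has measure at most $2^{-k}$, as we see by summing over the minimal strings $\sigma$ with $\mu[\sigma]<2^{-k}\M(\sigma)$. So a tail of $\{V_k\}_{k\in\omega}$ is a $\mu$-test, and $X\notin V_k$ for some $k$. For this $k$,
\[
\sum_{n\in\omega}f(n)\M(X\uh n)\leq2^k\,\Pf\mu(X)\leq4^k.\qedhere
\]
\end{proof}

\section{Placing mass greedily}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:greedy}
Assume that $|f|$ is computable, and let $c>0$. Let $U$ be a $\Sigma^0_1$-class such that $\Ef(\mu)\geq c$ for every probability measure $\mu$ with $\mu(U)=1$. Then, uniformly in an index for $U$, we can find a left-c.e.\ measure $\nu$ of mass at most $2/c$ such that $\Pf\nu\geq1$ on $U$.
\end{lem}
\begin{proof}
Enumerate $U$ as a union of disjoint cylinders $[\sigma_0],[\sigma_1],\dots$, where the list may be finite or empty. Let $\lambda_i$ be the uniform probability measure on $[\sigma_i]$. The potential $\Pf\lambda_j$ is constant on $[\sigma_i]$, with value
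\begin{equation}\label{eq:g}
g_{ij}=
\begin{cases}
\sum_{n\leq|\sigma_i\wedge\sigma_j|}f(n)&\text{if }i\neq j,\\[3pt]
\sum_{n\in\omega}f(n)\min\{1,2^{|\sigma_i|-n}\}&\text{if }i=j,
\end{cases}
\end{equation}
where $\sigma_i\wedge\sigma_j$ is the longest common prefix. Thus $g_{ij}=g_{ji}\geq0$, and $g_{ii}=\Ef(\lambda_i)\geq c>0$. The $g_{ij}$ are uniformly computable, since the series for $g_{ii}$ differs from that for $2^{|\sigma_i|}|f|$ only in its first $|\sigma_i|$ terms.

When $\sigma_i$ appears, let $a_i$ be the least nonnegative real such that
\begin{equation}\label{eq:greedy}
\sum_{j\leq i}g_{ij}a_j\geq1.
\end{equation}
Explicitly, $a_i=\max\{0,\,1-\sum_{j<i}g_{ij}a_j\}/g_{ii}$, so the $a_i$ are uniformly computable. Put $\nu=\sum_i a_i\lambda_i$. Its values on cylinders are uniformly left-c.e., and \eqref{eq:greedy} gives $\Pf\nu\geq1$ on every $[\sigma_i]$.

To bound the mass, consider a partial sum $\nu'=\sum_{i\leq N}a_i\lambda_i$ of mass $m=\sum_{i\leq N}a_i>0$. Equality holds in \eqref{eq:greedy} whenever $a_i\neq0$. So by symmetry,
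\[
\Ef(\nu')=\sum_{i,j\leq N}a_i\,g_{ij}\,a_j\leq2\sum_{i\leq N}a_i\sum_{j\leq i}g_{ij}a_j=2m.
\]
Now $\nu'/m$ is a probability measure concentrated on $U$, so $c\leq\Ef(\nu'/m)\leq2m/m^2$. Hence $m\leq2/c$. The same bound follows for the mass of $\nu$.
\end{proof}

\section{The characterization}

\begin{thm}\label{thm:main}
Let $f\colon\omega\to[0,\infty)$ be a computable function for which $|f|=\sum_{n\in\omega}f(n)2^{-n}$ is a computable real. Then the $f$-energy random sequences are exactly the $X\in2^\omega$ with
\[
\sum_{n\in\omega}f(n)2^{-\KM(X\uh n)}<\infty.
\]
\end{thm}
\begin{proof}
Proposition~\ref{prop:easy} gives one direction. For the other, take $\mu_A$ and $W^A$ from Lemma~\ref{lem:universal} and define
\[
U_k=\bigl\{Y\colon(\forall A\in2^\omega)\;\bigl(\Ef(\mu_A)>2^k\text{ or }Y\in W^A\bigr)\bigr\}.
\]
The energy $\Ef(\mu_A)$ is a sum of nonnegative terms uniformly computable from $A$. So the pairs $(A,Y)$ that satisfy the inner condition form an effectively open set, uniformly in $k$. By compactness, $Y\in U_k$ if and only if some $2^\omega\times[Y\uh n]$ is covered at a finite stage of the enumeration of this set. Hence the $U_k$ are uniformly $\Sigma^0_1$.

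If $\Ef(\mu_A)\leq2^k$, then $U_k\subseteq W^A$, and so $\mu_A(U_k)\leq1/2$. Since every probability measure is some $\mu_A$, Lemma~\ref{lem:greedy} applies to $U_k$ with $c=2^k$. It gives uniformly left-c.e.\ measures $\nu_k$ of mass at most $2^{1-k}$ with $\Pf\nu_k\geq1$ on $U_k$. Their sum is a left-c.e.\ measure of mass at most $4$, so there is an $\varepsilon>0$ with $\M(\sigma)\geq\varepsilon\sum_k\nu_k[\sigma]$ for all $\sigma$.

Suppose that $X$ is not $f$-energy random. Then for every $A$, either $\Ef(\mu_A)=\infty$ or $X\in W^A$. So $X$ belongs to every $U_k$, and
\[
\sum_{n\in\omega}f(n)\M(X\uh n)\geq\varepsilon\sum_{k\in\omega}\Pf\nu_k(X)=\infty.\qedhere
\]
\end{proof}

\section{Applications}

\subsection*{Riesz energy}

Let $s\in(0,1)$ be computable and let $f(n)=2^{sn}$. Then $|f|=1/(1-2^{s-1})$ is computable. Summing a geometric series gives
\[
\rho(Y,Z)^{-s}=2^{-s}+(1-2^{-s})\sum_{n\colon Y\uh n=Z\uh n}2^{sn}.
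\]
So the Riesz energy of $\mu$ is $2^{-s}\mu(2^\omega)^2+(1-2^{-s})\Ef(\mu)$, which is finite exactly when $\Ef(\mu)$ is. Theorem~\ref{thm:s} is therefore a special case of Theorem~\ref{thm:main}.

\subsection*{Larger alphabets}

Theorem~\ref{thm:main} holds over an alphabet of $b\geq2$ letters, with $|f|=\sum_n f(n)b^{-n}$. This covers \cite[Theorem~7.2]{MR}. The proof needs two changes. In \eqref{eq:g} and the computation of $g_{ii}$, the base $2$ becomes $b$. In Lemma~\ref{lem:universal}, the oracle supplies $b-1$ reals in $[0,1]$ for each string. The $r$th of them is the fraction of the string's remaining mass that goes to its $r$th child, and the last child takes what is left.

\subsection*{The hypotheses on \texorpdfstring{$f$}{f}}

Theorem~\ref{thm:main} applies to functions that are not amicable. For example, if $f$ is the characteristic function of the squares and $k=m^2$, then $f(k)=1$ while $\sum_n f(k+1+n)2^{-n}\leq2^{1-2m}$.

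\begin{rem}
In \cite{MR}, the computability of $f$ is assumed at the start of Section~5 and is not repeated in the statement of Theorem~6.1. It cannot be omitted, as the following example shows.

Let $X$ be a noncomputable member of a countable $\Pi^0_1$-class. Such a class is effectively null for every atomless measure, so no atomless measure makes $X$ random (an observation of Kjos-Hanssen and Montalb\'an; see \cite{RS}). Because $X$ is noncomputable, $\M(X\uh n)\to0$. Choose $n_0<n_1<\cdots$ with $\M(X\uh n_j)\leq2^{-j}$, and let
\[
f(n)=C\sum_{j\colon n_j\leq n}2^{n_j-n},
\]
where $C$ is chosen to make $|f|=1$. This $f$ is amicable because $f(n)\leq2f(n+1)$, and $\sum_n f(n)\M(X\uh n)\leq4C$. But $\sum_n f(n)=\infty$, so every measure of finite $f$-energy is atomless, and $X$ is not $f$-energy random.
\end{rem}

\end{document}
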